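\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Or}{\mathrm O}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}

\title[Gram forms of holomorphic isometric embeddings]
{Gram forms of holomorphic isometric embeddings of the projective line into quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Macia, Nagatomo and Takahashi on the moduli of holomorphic isometric embeddings of the projective line into quadrics. Taking real parts turns an embedding into a real linear map, and the Gram form of that map classifies it. We also determine the degrees in which the real standard map is rigid.
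\end{abstract}

\maketitle

\section{Introduction}

A linear map into Euclidean space is determined by its Gram form, up to an orthogonal transformation. This fact underlies the classification of minimal immersions of spheres by do Carmo and Wallach \cite{DW}. Its Hermitian version underlies Calabi's rigidity theorem for holomorphic isometric immersions into projective space \cite{Cal}.

Rigidity fails when the target is a quadric. Macia, Nagatomo and Takahashi \cite[Theorems 7.4 and 8.1]{MNT} showed that the full holomorphic isometric embeddings $\C P^1\to Gr_{2k}(\R^{2k+2})$ of degree $k$ form, up to gauge equivalence, an open bounded convex body in an explicit $\SU(2)$--module. They interpreted its boundary, and proved that its quotient by a circle is the moduli space up to image equivalence. Their proof uses Nagatomo's generalisation of do Carmo--Wallach theory \cite{Na}, normal decompositions, and a study of the submodules of a space of symmetric endomorphisms. Later work treats Grassmannians \cite{MN22} and flag manifolds \cite{MN26}. The latter article avoids the heavy computations with representations, but still rests on the general theory. It also reports that Suyama used Calabi's diastasis to describe the moduli of immersions into a quadric as a circle quotient of a subset of complex Euclidean space. We know Suyama's work only through this account.

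The closest work to ours is that of Chi, Xie and Xu \cite{CXX}. Using Calabi's theorem, they write the curve as the image of the Veronese curve under an isometric matrix $A$. They attach to it the symmetric matrix ${}^t\!AA$, a quadric containing the Veronese curve, and recover the dimension found in \cite{MNT}. To pass from the quadric back to the curve, they classify the orbits of the real orthogonal group on a complex Grassmannian. This involves the normal exponential map of an orbit in the unitary group, singular value decompositions, and two cases according to the degree.

We use the same invariant ${}^t\!AA$. Our contribution is to replace the general theory of \cite{Na}, or the orbit classification of \cite{CXX}, by the identity
\begin{equation}\label{key}
2\,|\re w|^2=|w|^2+\re\sum_i w_i^2,\qquad w\in\C^N.
\end{equation}
It shows that the metric and the quadric are the two components of a single real Gram form. Existence, uniqueness, fullness and the meaning of the boundary then follow together, for all degrees and all target dimensions. The moduli space turns out to be the unit ball of a norm, which makes its convexity evident. Only textbook facts are assumed; in particular, we prove the case of Calabi's theorem that we need.

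Notation is fixed in \S2. The main step is proposition \ref{gram} in \S3, and \S4 identifies the module in which the moduli space lies. The two moduli theorems (theorems \ref{gauge} and \ref{image}) are deduced in \S5 and \S6. The last section is a supplement on the rigidity statement \cite[Theorem 6.4]{MNT}. We reprove it under a hypothesis implicit in its original proof, and show that this hypothesis can be dropped only in degrees $2$ and $4$.

\section{Preliminaries}

Let $N=n+2\geq3$ and $k\geq1$. For $w,w'\in\C^N$ put $w\cdot w'=\sum_i w_iw_i'$. The oriented Grassmannian $Gr_n(\R^N)$ is identified with the quadric
\[
\{[w]\in\C P^{N-1}: w\cdot w=0\},
\]
the point $[a+ib]$ corresponding to the $n$--plane orthogonal to the oriented pair $a,b$. The universal quotient bundle $Q$, with its metric and canonical connection, is then the restriction of $\mathcal O(1)$ with its standard metric and Chern connection. A vector $x\in\R^N$ defines the section $w\mapsto\sqrt2\,x\cdot w$ of $Q$. Let $\omega_Q$ and $\omega_0$ be the Chern forms of $Q$ and of $\mathcal O(1)\to\C P^1$.

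\begin{defn}
A holomorphic embedding $f:\C P^1\to Gr_n(\R^N)$ is \emph{isometric of degree $k$} if $f^*\omega_Q=k\omega_0$. It is \emph{full} if no non--zero $x\in\R^N$ defines a section vanishing along $f$. A \emph{gauge} for $f$ is an isomorphism $\phi:\mathcal O(k)\to f^*Q$ of complex line bundles preserving metrics and connections; equivalently, a holomorphic isometry.
\end{defn}

The holomorphic isometries of the quadric are induced by $\Or(N)$, and each $g\in\Or(N)$ also induces an automorphism $\tilde g$ of $Q$. Two maps are \emph{image equivalent} if $f_2=g\circ f_1$ for some $g\in\Or(N)$. Two pairs $(f_i,\phi_i)$ are \emph{gauge equivalent} if $g$ can be chosen so that also $\phi_2=\tilde g\circ\phi_1$.

Let $V=S^k\C^2=\C^{k+1}$, a unitary $\SU(2)$--module. The equivariant \emph{Veronese map} $v:\C^2\to V$ is given by
\[
v(z)_j=\tbinom kj^{1/2}z_0^{k-j}z_1^j,\qquad 0\leq j\leq k.
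\]
Its image spans $V$, and $|v(z)|=|z|^k$. Let $I_k$ be the space of complex quadratic forms $B$ on $V$ such that $B\circ v=0$. For $B\in I_k$ define
\[
\|B\|=\max_{|u|=1}|B(u)|,\qquad q_B(u)=|u|^2+\re B(u).
\]
Thus $\|\cdot\|$ is a norm, and $q_B$ is a real quadratic form on $V\cong\R^{2k+2}$. Since $B(e^{i\theta}u)=e^{2i\theta}B(u)$, we have
\begin{equation}\label{min}
\min_{|u|=1}q_B(u)=1-\|B\|.
\end{equation}
This relation is familiar from the bounded model of Siegel's half--space \cite{Sie}.

\begin{lemma}\label{linear}
A real quadratic form $q$ on $V$ can be written as $q(u)=|Lu|^2$, with $L:V\to\R^N$ real linear, if and only if it is semipositive of rank at most $N$. In that case $\rank L=\rank q$, and $L$ is unique up to $\Or(N)$.
\end{lemma}

\begin{proof}
The first assertion and the equality of ranks follow by diagonalising $q$. If $L_1$ and $L_2$ both give $q$, then $L_1u\mapsto L_2u$ is a well--defined isometry between their images, and it extends to $\R^N$.
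\end{proof}

\section{Gram forms of holomorphic isometric embeddings}

For a complex linear map $A:V\to\C^N$ put $B_A(u)=Au\cdot Au$, and let
\[
\mathcal A_N=\{A: A^*A=Id,\ B_A\in I_k\}.
\]
The first lemma is Calabi's argument, with the gauge recorded.

\begin{lemma}\label{lift}
Pairs $(f,\phi)$, where $f:\C P^1\to Gr_n(\R^N)$ is a holomorphic isometric embedding of degree $k$ and $\phi$ is a gauge, correspond bijectively to elements $A\in\mathcal A_N$, with $f=[Av]$. An element $g\in\Or(N)$ acts by $A\mapsto gA$. Every $f$ has a gauge, and its gauges correspond to one orbit $\{\lambda A:\lambda\in S^1\}$.
\end{lemma}

\begin{proof}
By duality, a gauge is a holomorphic isometry $\mathcal O(-k)\to f^*\mathcal O(-1)$. Writing it as $z^{\otimes k}\mapsto F(z)$, we see that it is the same as a homogeneous polynomial map $F:\C^2\to\C^N$ of degree $k$ with
\[
f=[F],\qquad |F(z)|=|z|^k.
\]
The group $\Or(N)$ acts by $F\mapsto gF$.

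To find such an $F$, represent $f$ by homogeneous polynomials without a common factor. Their degree is $\int f^*\omega_Q=k$. The equation $f^*\omega_Q=k\omega_0$ says that $\log(|F(z)|/|z|^k)$ is harmonic on $\C P^1$. It is therefore constant, and we rescale $F$. Two choices of $F$ differ by a holomorphic function of modulus one, that is, by a constant in $S^1$.

Now $F=Av$ for a unique linear map $A$. The monomials in $z,\bar z$ are linearly independent, so $|Av|^2=|v|^2$ is equivalent to $A^*A=Id$. The condition $F\cdot F=0$ says that $B_A\in I_k$. Conversely, for $A\in\mathcal A_N$ the map $[Av]$ takes values in the quadric and is the Veronese embedding followed by a linear isometry.
\end{proof}

\begin{prop}\label{gram}
The map $A\mapsto B_A$ induces a bijection
\[
\mathcal A_N/\Or(N)\longrightarrow\{B\in I_k:\ \|B\|\leq1,\ \rank q_B\leq N\}.
\]
For $A\in\mathcal A_N$, the vectors of $\R^N$ whose sections vanish along $[Av]$ form a subspace of codimension $\rank q_{B_A}$.
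\end{prop}

\begin{proof}
Complex linear maps $A:V\to\C^N$ correspond bijectively and $\Or(N)$--equivariantly to real linear maps $L:V\to\R^N$, through
\[
Lu=\sqrt2\,\re Au,\qquad \sqrt2\,Au=Lu-iL(iu).
\]
By \eqref{key},
\[
|Lu|^2=|Au|^2+\re B_A(u).
\]
Under $u\mapsto iu$ the first term on the right is unchanged and the second changes sign. The same holds for the two terms of $q_B$. Since a complex quadratic form is determined by its real part, it follows that for $B\in I_k$
\[
|Lu|^2=q_B(u)\ \text{ for all }u
\quad\Longleftrightarrow\quad
A^*A=Id\ \text{ and }\ B_A=B.
\]
By lemma \ref{linear} and \eqref{min}, the equation on the left has a solution exactly when $\|B\|\leq1$ and $\rank q_B\leq N$, and the solution is unique up to $\Or(N)$. This gives the bijection.

As the image of $v$ spans $V$, a vector $x\in\R^N$ satisfies $x\cdot Av=0$ if and only if $x\cdot Au=0$ for all $u$. By the formulae relating $A$ and $L$, this means that $x\perp L(V)$. Finally, $\dim L(V)=\rank q_{B_A}$.
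\end{proof}

\section{The quadrics containing the Veronese curve}

It remains to name the module $I_k$. Let $S^l_0\R^3$ be the real $\SU(2)$--module of harmonic polynomials of degree $l$ on $\R^3$. Its complexification is $S^{2l}\C^2$, so $S^{2l}\C^2\cong2S^l_0\R^3$ as real modules. The following is a classical case of the Clebsch--Gordan formula (compare \cite[\S2.3]{CXX}).

\begin{lemma}\label{module}
The space $I_k$ has real dimension $k(k-1)$, and
\[
I_k\cong\bigoplus_{r=1}^{\lfloor k/2\rfloor}S^{2k-4r}\C^2
\cong2\bigoplus_{r=1}^{\lfloor k/2\rfloor}S^{k-2r}_0\R^3 .
\]
\end{lemma}

\begin{proof}
Evaluating the polar form of a quadratic form at $(v(z),v(w))$ identifies the quadratic forms on $V$ with the space $P_k$ of polynomials of bidegree $(k,k)$ symmetric in $z,w\in\C^2$. Setting $w=z$ maps $P_k$ onto the binary forms of degree $2k$, with kernel $I_k$. Hence $P_k\cong S^{2k}\C^2\oplus I_k$, and $\dim_\R I_k=(k+1)(k+2)-2(2k+1)=k(k-1)$.

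An element of $I_k$ vanishes whenever $z$ and $w$ are proportional, so it is divisible by the irreducible invariant $\delta=z_0w_1-z_1w_0$. The quotient is antisymmetric, hence again divisible by $\delta$. Thus $I_k=\delta^2P_{k-2}$. The formula follows by induction from $P_{-1}=0$ and $P_0=\C$.
\end{proof}

\section{Moduli space by gauge equivalence}

Gauge equivalence classes are given the quotient topology of $\mathcal A_N/\Or(N)$.

\begin{thm}\label{gauge}
A full holomorphic isometric embedding $\C P^1\to Gr_n(\R^{n+2})$ of degree $k$ has $n\leq2k$.

The moduli space $\mathcal M_k$ of full holomorphic isometric embeddings of degree $k$ into $Gr_{2k}(\R^{2k+2})$, up to gauge equivalence, is homeomorphic to
\[
\{B\in I_k:\|B\|<1\}.
\]
It is thus an open bounded convex body in $2\bigoplus_{r=1}^{\lfloor k/2\rfloor}S^{k-2r}_0\R^3$, of dimension $k(k-1)$.

Its closure $\overline{\mathcal M_k}=\{\|B\|\leq1\}$ parametrises all holomorphic isometric embeddings of degree $k$ into $Gr_{2k}(\R^{2k+2})$, and the boundary points correspond exactly to those which are not full. The embedding given by a boundary point $B$ is a full map into a totally geodesic submanifold $Gr_p(\R^{p+2})$, where $p=\rank q_B-2<2k$. This submanifold is the common zero set of a subspace of $\R^{2k+2}\subset\Gamma(Q)$.
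\end{thm}

\begin{proof}
By lemma \ref{lift} and proposition \ref{gram}, an embedding is full exactly when $n+2=\rank q_B$. This rank is at most $\dim_\R V=2k+2$, so $n\leq2k$.

Let $N=2k+2$. The rank condition in proposition \ref{gram} is now automatic, so the gauge equivalence classes correspond bijectively to the closed unit ball of $I_k$. The bijection is continuous and $\mathcal A_N$ is compact, so it is a homeomorphism. The full embeddings are those with $q_B$ positive definite, which by \eqref{min} means $\|B\|<1$. Lemma \ref{module} identifies $I_k$. As $I_k$ is finite--dimensional, the closure of the open ball in the topology of any inner product is the closed ball.

If $\|B\|=1$, then $E=L(V)$ has dimension $p+2=\rank q_B<2k+2$. The sections vanishing along $f$ are exactly those in $E^\perp$. Their common zero set is $\{[w]:w\in E\otimes\C,\ w\cdot w=0\}=Gr_p(E)$, so $f$ is a full map into $Gr_p(E)$. This submanifold is totally geodesic, being a component of the fixed set of the reflection in $E$.
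\end{proof}

\begin{rem}
Up to normalisation, $q_B$ is the quadratic form of the operator $T^2$ in \cite{MNT}, so the convex body obtained here is the same as theirs.
\end{rem}

\section{Moduli space by image equivalence}

Let $S^1$ act on the complex vector space $I_k$ by scalar multiplication.

\begin{thm}\label{image}
For any $N$ and $A_1,A_2\in\mathcal A_N$, the embeddings $[A_1v]$ and $[A_2v]$ are image equivalent if and only if $B_{A_2}\in S^1B_{A_1}$. Consequently, the moduli space of full holomorphic isometric embeddings $\C P^1\to Gr_{2k}(\R^{2k+2})$ of degree $k$, up to image equivalence, is
\[
\mathbf M_k=\mathcal M_k/S^1.
\]
Without the fullness condition it is $\overline{\mathcal M_k}/S^1$.
\end{thm}

\begin{proof}
By lemma \ref{lift}, the maps are image equivalent if and only if $A_2=g\lambda A_1$ for some $g\in\Or(N)$ and $\lambda\in S^1$. By proposition \ref{gram}, this holds if and only if $B_{A_2}=B_{\lambda A_1}=\lambda^2B_{A_1}$ for some $\lambda\in S^1$.
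\end{proof}

The proof shows that the circles are the orbits of the constant changes of gauge, which is the action used in \cite{MNT}.

\begin{rem}
Allowing non--holomorphic isometries does not change $\mathbf M_k$. For $k\geq2$ the quadric is an irreducible Hermitian symmetric space, so such an isometry is antiholomorphic and cannot relate two holomorphic embeddings. For $k=1$ the space $\mathbf M_k$ is already a point.
\end{rem}

We next locate the equivariant family of \cite[Corollary 8.2]{MNT}. We use the same letter for a quadratic form and its symmetric matrix. If the matrix of $B\in I_k$ is unitary, then $\tau u=\overline{Bu}$ is an antiunitary involution, and
\begin{equation}\label{unitary}
q_B(u)=\tfrac12|u+\tau u|^2,\qquad\text{so that}\quad\rank q_B=k+1,\quad\|B\|=1.
\end{equation}
For even $k$ this applies to
\[
B_0(u)=\sum_{j=0}^k(-1)^ju_ju_{k-j},
\]
which corresponds to $\delta^k\in P_k$ and is therefore an invariant element of $I_k$. The fixed space $V^\R$ of its involution is an invariant real form of $V$, on which $B_0(u)=|u|^2$.

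The \emph{standard map} is obtained by taking for $L$ an isometry $V\to\R^{2k+2}$; it has $B=0$. The \emph{real standard map} is $[A_0v]$, where $A_0$ is the complex linear extension of an isometry $V^\R\to\R^{k+1}$; it has $B=B_0$.

\begin{cor}
For even $k$ there is a continuous family $f_t$, $t\in[0,1]$, of $\SU(2)$--equivariant, pairwise image inequivalent holomorphic isometric embeddings of degree $k$, joining the standard map to the real standard map.
\end{cor}

\begin{proof}
Identify $\R^{2k+2}$ with $V$, and let $L_t$ be multiplication by $\sqrt{1+t}$ on $V^\R$ and by $\sqrt{1-t}$ on $iV^\R$. Then $L_t$ commutes with $\SU(2)$ and has Gram form $q_{tB_0}$. Since $\|tB_0\|=t$, theorem \ref{image} shows that the resulting embeddings are inequivalent.
\end{proof}

\section{Rigidity of the real standard map}

Let $k$ be even. The holomorphic sections of $\mathcal O(k)$ are the polynomials $y^*v$ with $y\in V$. Let $W^\R$ consist of those with $y\in V^\R$. In \cite[Theorem 6.4]{MNT} every holomorphic isometric embedding of degree $k$ into $Gr_{k-1}(\R^{k+1})$ is asserted to be the real standard map. The proof there takes the space of sections defined by $\R^{k+1}$ to be $W^\R$. In general this is an additional hypothesis.

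\begin{thm}
Let $k$ be even, and let $f:\C P^1\to Gr_{k-1}(\R^{k+1})$ be a holomorphic isometric embedding of degree $k$, with a gauge $\phi$.
\begin{enumerate}
\item If the sections of $\mathcal O(k)$ defined by $\R^{k+1}$ form the space $W^\R$, then $(f,\phi)$ is gauge equivalent to the real standard map.
\item If $k=2$ or $k=4$, then $f$ is image equivalent to the real standard map.
\item For every even $k\geq6$ there is such an $f$ which is not image equivalent to the real standard map, even after an $\SU(2)$ reparametrisation.
\end{enumerate}
\end{thm}

\begin{proof}
Here $A$ is a square unitary matrix, so $B={}^t\!AA$ is unitary. Conversely, every unitary $B\in I_k$ occurs, by \eqref{unitary} and proposition \ref{gram}.

(1) The section defined by $x$ is $\sqrt2\,(A^{-1}x)^*v$. The hypothesis therefore says that $A(V^\R)=\R^{k+1}$. Hence $AA_0^{-1}$ is real and unitary, and so lies in $\Or(k+1)$.

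(2) By theorem \ref{image} we must show that $B\in S^1B_0$. For $k=2$ this follows from $I_2=\C B_0$.

For $k=4$ write the polar form of $B$ as $\delta^2C$ with $C\in P_2$. The quartic $C(z,z)$ has a non--trivial zero. Acting by $\SU(2)$, which fixes $B_0$ and preserves unitarity, we may assume that it vanishes at $(1,0)$. Then $B_{ij}=0$ for $i+j\leq2$. Expanding $B(1,2t,\sqrt6t^2,2t^3,t^4)=0$ gives
\[
B=\begin{pmatrix}
0&0&0&-\sqrt6a&x\\
0&0&a&y&-\sqrt6b\\
0&a&s&b&c\\
-\sqrt6a&y&b&-\tfrac{\sqrt6}{2}c&0\\
x&-\sqrt6b&c&0&0
\end{pmatrix},\qquad x+4y+3s=0.
\]
Number the rows from $0$ to $4$. Rows $0$ and $4$ have equal length, row $1$ is orthogonal to row $4$, and row $0$ is orthogonal to row $2$. Thus
\[
6|a|^2=6|b|^2+|c|^2,\qquad a\bar c=0,\qquad\sqrt6\,a\bar b=x\bar c.
\]
If $a\neq0$, the last two equations give $c=b=0$, contradicting the first. So $a=0$, and then $b=c=0$. Now $|x|=|y|=|s|=1$ and $|x+3s|=4$. This forces $x=s=-y$, that is, $B=xB_0$.

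(3) Take $B(u)=\sum_ja_ju_ju_{k-j}$ with $a_j=a_{k-j}\in S^1$. Its matrix is unitary, and $B\in I_k$ if and only if $\sum_j\binom kja_j=0$. Put $a_0=a_k=-1$ and $a_1=a_{k-1}=\alpha$. For the remaining indices put $a_j=1$ if $j$ is even and $a_j=\beta$ if $j$ is odd. The condition becomes
\[
(2^{k-1}-4)+2k\,\alpha+(2^{k-1}-2k)\,\beta=0.
\]
For $k\geq6$ the three coefficients are positive. The first is the largest, and it is smaller than the sum of the other two. They are therefore the sides of a triangle, so a solution $\alpha,\beta\in S^1$ exists. (For $k=6$ the sides are $28$, $12$ and $20$.) Since $a_0\neq a_2$, the form $B$ is not a multiple of $B_0$. Theorem \ref{image} and the invariance of $B_0$ complete the proof.
\end{proof}

\begin{rem}
Classifications in low degree and constructions of curves of high degree are given in \cite{CXX} and the works cited there; we claim no priority for parts (2) and (3). Part (3) does not conflict with the moduli theorems. By \eqref{unitary}, its examples are further boundary points of $\overline{\mathcal M_k}$.
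\end{rem}

\end{document}
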